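\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}{\par\noindent Proof:\ }{\hfill$\Box$\par\medskip}

\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{{\bf C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Mt}{\widetilde{M}^{log}}
\newcommand{\It}{\widetilde{I}^{log}}
\newcommand{\Der}{{\rm Der}(\log f)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}

\title{On divergences and logarithmic $\DD$-modules in dimension 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.-} We give a short elementary proof of the theorem of
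Castro-Jim\'enez and Ucha that the logarithmic $\DD$-module of a reduced
plane curve maps isomorphically onto the module of meromorphic functions
exactly when the curve is quasi-homogeneous. Their duality formula and
the logarithmic comparison theorem come out of the same computation.

{\bf Math. Classification:} 32C38, 32S25, 14F40.

\section{Introduction}

Write $\cO=\CC\{x,y\}$, with maximal ideal $\mm$ and completion $\hO$,
and $\DD=\cO\langle\dx,\dy\rangle$. Fix a reduced $f\in\mm$. The
derivations $\delta$ of $\cO$ with $\delta(f)\in f\cO$ form the module
$\Der$ of logarithmic derivations. They generate a left ideal $I^{log}$
of $\DD$, and the operators $\delta+\delta(f)/f$ generate a left ideal
$\It$, which annihilates $1/f$. Put $M^{log}=\DD/I^{log}$ and
$\Mt=\DD/\It$, and consider
$$\psi:\Mt\lra\cO[1/f],\qquad P\longmapsto P(1/f).$$
We call $f$ quasi-homogeneous if, in suitable coordinates, it is a
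weighted homogeneous polynomial with positive weights.

Castro-Jim\'enez and Ucha \cite[Th.~2.5]{CU} proved that $\psi$ is
bijective if and only if $f$ is quasi-homogeneous. Our purpose is a
simpler proof of this theorem (see \ref{main}). We show that $\psi$ is
always surjective, and that it is injective exactly when every formal
power series is the divergence of a formal logarithmic derivation. This
last condition is then decided by linear algebra. We also recover the
duality between $M^{log}$ and $\Mt$ (see \ref{dual}) and the logarithmic
comparison theorem of \cite{4T} (see \ref{lct}).

The proof in \cite{CU} obtains surjectivity from Varchenko's bound on the
roots of the Bernstein polynomial. It also uses the vanishing of
$\Ext^2_\DD(\cO[1/f],\cO)$, a form of Grothendieck's comparison theorem,
and a normal form argument from \cite{4T}; injectivity in the
quasi-homogeneous case is taken as known. Later proofs go through more
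general theorems. One is Torrelli's theorem on isolated singularities
\cite[Th.~1.2]{To}, which again involves the Bernstein polynomial.
Another is the criterion of Calder\'on-Moreno and Narv\'aez-Macarro for
free divisors (\cite{CN}, \cite[\S1.7]{Na}), which relates $\psi$ to the
complex $f\,\Omega^\bullet(\log f)$ by means of Grothendieck's theorem
and duality theorems for $\DD$-modules. The shortest route we know
combines this criterion with Mond's exactness lemma \cite[Lemma 3.3]{Mo}
in one direction. In the other it uses del Valle's argument on traces
\cite{dV} and K.~Saito's characterization of quasi-homogeneity
\cite{Sa71}.

We need none of these results. Apart from textbook algebra and calculus,
the proof of \ref{main} uses only the three classical facts on plane
curves listed at the start of section 2. The saving comes from working
with $\Tor^\cO(\CC,-)$, that is, with formal instead of convergent
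solutions. The vanishing for $\cO[1/f]$ then becomes obvious, the formal
Poincar\'e lemma takes the place of the Bernstein polynomial, and one
computation gives both implications.

Several ideas are borrowed, although we prove what we use. The
resolutions in \ref{resol} and the argument with symbols come from
\cite{Ca} and \cite{CU}; we replace the computation of Lie brackets by
Cramer's rule. The kernel of $\psi$ is studied through convergent
solutions in \cite{CU} and \cite{CGHU}, and the Euler field is used as in
\cite{Mo} and \cite{CGHU}. The role of the trace was discovered in
\cite{4T}. Proposition \ref{trace} is known (see \cite{4T}, \cite{dV} and
\cite[Prop.~4]{Sch}), and its proof is a finite-dimensional version of
the Jordan decomposition method of \cite{Sa71}, also used in \cite{dV}.

Section 3 applies the method to a curve that is not quasi-homogeneous.

\section{The module $\Mt$ for an arbitrary reduced curve.}

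These are the facts about the reduced germ $f$ that we assume.
\begin{itemize}
\item The module $\Der$ is free of rank two, and two logarithmic
derivations $\delta_i=b_i\dx+c_i\dy$ form a basis if and only if
$b_1c_2-b_2c_1$ is a unit times $f$ \cite[(1.7), (1.8)]{Sa80}. We fix a
basis with $b_1c_2-b_2c_1=f$.
\item The ideal $(f_x,f_y)$ contains a power of $\mm$. Hence $f$ is
reduced in $\hO$, and $f$ is finitely determined: there is $k\ge2$ such
that every element of $f+\mm^k$ is obtained from $f$ by a change of
coordinates \cite[I.2]{GLS}.
\item Each irreducible factor $p$ of $f$ in $\hO$ has a parametrization,
that is, a pair $\gamma$ of series in $t\CC[[t]]$ such that
$h\circ\gamma=0$ if and only if $h\in p\hO$ \cite[I.3]{GLS}.
\end{itemize}

The ideal $\It$ is generated by the two operators
$L_i=\delta_i+\delta_i(f)/f$, which satisfy $\delta_i(fg)=fL_i(g)$. We
write
$$\dv(b\dx+c\dy)=b_x+c_y,\qquad H_h=h_x\dy-h_y\dx ,$$
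so that $\dv H_h=0$. The transpose of an operator $P$ is denoted by
$P^t$. For a derivation $\delta$ one has $\delta^t(h)=-\dv(h\delta)$.

\begin{proposition}\label{cramer}
For every $g\in\hO$,
\begin{equation}\label{ham}
L_1(g)\,\delta_2-L_2(g)\,\delta_1=H_{fg}.
\end{equation}
Consequently $\delta_2^tL_1=\delta_1^tL_2$ and
$L_2^t\delta_1=L_1^t\delta_2$ in $\DD$.
\end{proposition}
\begin{proof}
From $b_1c_2-b_2c_1=f$ we get, for every $h$,
\begin{equation}\label{cr}
\delta_1(h)\,\delta_2-\delta_2(h)\,\delta_1=fH_h .
\end{equation}
Take $h=fg$ and divide by $f$ to obtain (\ref{ham}). The divergence of
(\ref{ham}) is the first relation in $\DD$, and the second one is its
transpose.
\end{proof}

\begin{proposition}\label{resol}
With matrices acting on the right of row vectors, the following
sequences are exact:
$$0\lra\DD\xrightarrow{(-\delta_2^t,\ \delta_1^t)}\DD^2
\xrightarrow{\binom{L_1}{L_2}}\DD\lra\Mt\lra0,$$
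$$0\lra\DD\xrightarrow{(-L_2^t,\ L_1^t)}\DD^2
\xrightarrow{\binom{\delta_1}{\delta_2}}\DD\lra M^{log}\lra0.$$
\end{proposition}
\begin{proof}
They are complexes by \ref{cramer}. As $\DD$ is a domain, only exactness
at $\DD^2$ needs proof. The symbols $\sigma_i=b_i\xi+c_i\eta$ are coprime
in the factorial ring $\cO[\xi,\eta]$: a common factor of degree one
would force $f=0$, and the square of a common factor of degree zero
divides $f$. So, in either complex, the highest order part of a nonzero
cycle in $\DD^2$ is a multiple of $(\sigma_2,-\sigma_1)$. This is the
symbol of the row on the left. Subtracting a boundary therefore lowers
the order of the cycle, and we conclude by induction.
\end{proof}

The duality formula follows at once. It is not needed for \ref{main}.

\begin{proposition}\label{dual}
The modules $M^{log}$ and $\Mt$ are holonomic, and each is the dual of
the other.
\end{proposition}
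\begin{proof}
Their characteristic varieties lie in $\sigma_1=\sigma_2=0$, which has
codimension two. Applying ${\rm Hom}_\DD(-,\DD)$ and returning to left
modules transposes the matrices and their entries. Up to signs and the
order of the basis of $\DD^2$, this exchanges the two resolutions.
\end{proof}

Let $K$ be the kernel of $\psi$ and $Q$ its cokernel. The next statement
is the familiar fact that $\psi$ is bijective outside the origin.

\begin{proposition}\label{support}
Every element of $K$ or of $Q$ is annihilated by a power of $\mm$.
\end{proposition}
\begin{proof}
Since $(f_x,f_y)$ contains a power of $\mm$, it is enough by symmetry to
assume $f_x\neq0$ and to show that $\psi$ becomes bijective over
$R=\cO[1/f_x]$. The derivations $\theta=f_x^{-1}\dx$ and
$\tau=f_x^{-1}H_f$ form the basis dual to $df,dy$, so they commute. The
class $e$ of $1$ in $\Mt$ satisfies $\tau e=0$ and $\theta fe=0$, because
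$H_f$ and $f\dx+f_x$ lie in $\It$. Thus the elements $e_j=\theta^je$ span
$\Mt[1/f_x]$ over $R$, and
$$\psi(e_j)=(-1)^jj!\,f^{-j-1},\qquad fe_j=-je_{j-1}\quad(j\ge1).$$
The first formula gives surjectivity. If $\sum_{j\le n}g_je_j$ is in the
kernel and $n\ge1$, it also gives $g_n\in fR$, and the second formula
shortens the sum. For $n=0$ we get $g_0=0$.
\end{proof}

We can now describe $\psi$ in terms of the vector space
$$V_f=\hO\big/\dv(\hO\delta_1+\hO\delta_2).$$

\begin{proposition}\label{key}
The morphism $\psi$ is surjective, and $V_f$ is the linear dual of
$\{z\in K\mid \mm z=0\}$. In particular, $\psi$ is bijective if and only
if $V_f=0$.
\end{proposition}
\begin{proof}
For a $\DD$-module $N$ put $T_i(N)=\Tor_i^\cO(\CC,N)$. The Koszul complex
of $x,y$ shows that
$$T_0(N)=N/\mm N,\qquad T_2(N)=\{z\in N\mid \mm z=0\}.$$
By \ref{support}, each of $K$ and $Q$ is zero as soon as its $T_2$ is
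zero. Moreover $T_0(K)=0$: if $x^nz=0$ then $z\in xK$, because
$\dx^nx^n\in n!+x\DD$. Finally, all the $T_i(\cO[1/f])$ vanish, since $f$
acts on them both invertibly and as zero.

As $\DD$ is free over $\cO$, we compute $T_i(\Mt)$ by replacing $\DD$
with $\DD/\mm\DD$ in the resolution \ref{resol}. The pairing
$(P,g)\mapsto P(g)(0)$ identifies $\hO$ with the linear dual of
$\DD/\mm\DD\simeq\CC[\dx,\dy]$, and turns right multiplication by an
operator into its action on $\hO$. So the duals of the $T_i(\Mt)$ are the
cohomology spaces, in degrees $i=0,1,2$, of
$$\hO\lra\hO^2\lra\hO,\qquad g\mapsto(L_1g,L_2g),\quad
(h_1,h_2)\mapsto\dv(h_1\delta_2-h_2\delta_1).$$
In degree two we find $V_f$. Since $\cO[1/f]$ has no torsion,
$T_2(K)=T_2(\Mt)$, which proves the assertion about $K$.

In degree one the complex is exact. Indeed, if $h_1\delta_2-h_2\delta_1$
has zero divergence, the formal Poincar\'e lemma writes it as $H_h$ with
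$h\in\hO$ and $h(0)=0$. Being logarithmic, it satisfies
$H_h(f)=h_xf_y-h_yf_x\in f\hO$. Along the parametrization $\gamma$ of any
factor of $f$, the covector $dh$ is therefore a multiple, over
$\CC((t))$, of the nonzero covector $df$. As $df$ annihilates $\gamma'$,
we get $(h\circ\gamma)'=0$, and so $h\circ\gamma=0$. Since $f$ is reduced,
$h=fg$ with $g\in\hO$, and (\ref{ham}) gives $(h_1,h_2)=(L_1g,L_2g)$.

Thus $T_1(\Mt)=0$. If $N$ is the image of $\psi$, the exact sequences
$$T_1(\Mt)\lra T_1(N)\lra T_0(K),\qquad
T_2(\cO[1/f])\lra T_2(Q)\lra T_1(N)$$
give first $T_1(N)=0$ and then $T_2(Q)=0$. Hence $Q=0$.
\end{proof}

\begin{proposition}\label{trace}
If $(\dv\delta)(0)\neq0$ for some $\delta\in\Der$, then $f$ is
quasi-homogeneous.
\end{proposition}
\begin{proof}
It is enough to find coordinates in which $f=vg$, where $v$ is a unit and
$g$ is weighted homogeneous of degree one for some weights $w_1,w_2>0$.
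Indeed, we then have $f=g(v^{w_1}x,v^{w_2}y)$. Note that any nonconstant
monomial can serve as $g$.

If $\delta$ does not vanish at the origin, take coordinates with
$\delta=\dx$. Then $f_x\in f\cO$, so $f$ is a unit times $f(0,y)$, hence
a unit times a monomial.

Otherwise $\delta$ preserves $\mm$, and $(\dv\delta)(0)$ is its trace on
$\mm/\mm^2$. Take $k$ as in the statement of finite determinacy; in
particular $f\notin\mm^k$. Decompose $A=\cO/\mm^k$ into the generalized
eigenspaces $A_\lambda$ of $\delta$. By the Leibniz rule,
$A_\lambda A_\mu\subset A_{\lambda+\mu}$. The ideals $\mm A$ and $fA$ are
stable under $\delta$, so they are spanned by generalized eigenvectors.
Choose two of these in $\mm A$ that are independent modulo $\mm^2$, and
one in $fA\setminus f\mm A$. This gives new coordinates $x,y$ and a unit
$u\in\cO$ such that, modulo $\mm^k$,
$$x\in A_\lambda,\qquad y\in A_\mu,\qquad uf\in A_\nu .$$
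Here $\lambda+\mu$ is the trace, so $(\lambda,\mu)\ne(0,0)$.

Let $g$ be the sum of the terms of $uf$ of degree less than $k$. Its
exponents $(i,j)$ satisfy $\lambda i+\mu j=\nu$, so they lie on a real
line. If the line has negative slope, $g$ is weighted homogeneous with
positive weights. If not, one monomial of $g$ divides all the others, and
$g$ is a unit times a monomial. In both cases we are done, because
$u^{-1}g\in f+\mm^k$ is obtained from $f$ by a change of coordinates.
\end{proof}

\begin{thm}\label{main}
For a reduced $f\in\mm$, the morphism $\psi:\Mt\to\cO[1/f]$ is bijective
if and only if $f$ is quasi-homogeneous.
\end{thm}
\begin{proof}
Let $f$ be quasi-homogeneous. As $\psi$ does not depend on the
coordinates, we may assume that $E=w_1x\dx+w_2y\dy$ is logarithmic, with
$w_1,w_2>0$. The formula
$$\dv(x^iy^jE)=\big(w_1(i+1)+w_2(j+1)\big)\,x^iy^j$$
shows that $V_f=0$, so $\psi$ is bijective by \ref{key}.

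Conversely, if $\psi$ is bijective then $V_f=0$, so
$1=\dv(h_1\delta_1+h_2\delta_2)$ for some $h_1,h_2\in\hO$. Dropping the
terms of degree at least two from $h_1$ and $h_2$, we obtain
$\delta\in\Der$ with $(\dv\delta)(0)=1$, and \ref{trace} applies.
\end{proof}

\noindent{\it Remark.-} The remaining statements use some general theory
of $\DD$-modules, for which see \cite{Bj}. By Kashiwara's equivalence, a
finitely generated $\DD$-module supported at the origin is a finite sum
of copies of $B=\DD/\DD\mm$. So \ref{key} gives an exact sequence
\begin{equation}\label{seq}
0\lra B^d\lra\Mt\lra\cO[1/f]\lra0,\qquad d=\dim V_f .
\end{equation}
The modules $B$ and $\cO[1/f]$ are regular holonomic, and regularity is
preserved by extensions and by duality. Hence, as in \cite{CU}, $\Mt$ and
$M^{log}$ are regular.

\bigskip

We finish with the comparison between the complexes of sheaves of
logarithmic and of meromorphic forms (\cite{4T}, \cite[Th.~2.6]{CU}). The
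Riemann--Hilbert correspondence, used in \cite{CU}, can be replaced by an
Euler characteristic.

\begin{thm}\label{lct}
Near the origin, $\Omega^\bullet(\log f)\simeq\Omega^\bullet[1/f]$ in the
derived category of sheaves of $\CC$-vector spaces if and only if $f$ is
quasi-homogeneous.
\end{thm}
\begin{proof}
On a small neighborhood of the origin, $\delta_1,\delta_2$ is a basis of
the logarithmic derivations at every point, and the proof of \ref{resol}
applies to every stalk. At a point other than the origin $f$ is a unit or
a coordinate, and $\psi$ is bijective: trivially in the first case, and by
\ref{main} in the second. So \ref{resol} and (\ref{seq}) hold for sheaves.

Recall that the de Rham complex $DR(N)=\Omega^\bullet\otimes_\cO N$
represents $(\Omega^2\otimes^{\bf L}_\DD N)[-2]$, where $P\in\DD$ sends
$h\,dx\wedge dy$ to $P^t(h)\,dx\wedge dy$. Since
$L_i^t(h)=-f\dv(h\delta_i/f)$, the resolution \ref{resol} identifies
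$DR(\Mt)$ with the complex $\cO\to\cO^2\to\cO$ given by
$$h\mapsto(-\delta_2h,\ \delta_1h),\qquad
(h_1,h_2)\mapsto-f\dv\big((h_1\delta_1+h_2\delta_2)/f\big).$$
Put $\omega=dx\wedge dy/f$ and let $\iota$ denote contraction. A one-form
with a simple pole can be written $\iota_\delta\omega$ with $\delta$
holomorphic, and $d\iota_\delta\omega=f\dv(\delta/f)\,\omega$ has a simple
pole exactly when $\delta$ is logarithmic. So the terms of
$\Omega^\bullet(\log f)$ have the bases $\{1\}$,
$\{-\iota_{\delta_1}\omega,-\iota_{\delta_2}\omega\}$ and $\{\omega\}$. In
these bases its differentials are the two maps above; for the first one,
use (\ref{cr}) and $dh=-\iota_{fH_h}\omega$. Therefore
$$DR(\Mt)\simeq\Omega^\bullet(\log f).$$
If $f$ is quasi-homogeneous, \ref{main} now gives the required
isomorphism.

For the converse, the de Rham complex of a holonomic module has
finite-dimensional cohomology at each point \cite{Ka}. Let $\chi$ be the
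Euler characteristic of the stalk at the origin. The stalk of $DR(B)$ is
the Koszul complex of $\dx,\dy$ on $\CC[\dx,\dy]$, so $\chi(DR(B))=1$. By
(\ref{seq}),
$$\chi(\Omega^\bullet(\log f))=\chi(\Omega^\bullet[1/f])+d .$$
If the two complexes are isomorphic then $d=0$, and $f$ is
quasi-homogeneous by \ref{main}.
\end{proof}

\section{Example: the kernel of $\psi$ computed by hand.}

Take $f=x^5+y^5+x^2y^2$. With $u=4-25xy$ and $E=x\dx+y\dy$, consider
\begin{itemize}
\item $\delta_1=uyE+2xy\dx-5x^3\dy$, for which $\delta_1(f)=5uyf$,
\item $\delta_2=uxE+2xy\dy-5y^3\dx$, for which $\delta_2(f)=5uxf$.
\end{itemize}
Their determinant is $5uf$, so they form a basis of $\Der$ and can be
used to compute $V_f$. We have
\begin{align*}
\dv(x^iy^j\delta_1)&=(6i+4j+14)\,x^iy^{j+1}+\cdots,\\
\dv(x^iy^j\delta_2)&=(4i+6j+14)\,x^{i+1}y^j+\cdots,
\end{align*}
where the dots stand for terms of higher degree. Solving degree by
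degree, we find $\dv(\hO\delta_1+\hO\delta_2)=\mm\hO$, so $\dim V_f=1$.
Hence $f$ is not quasi-homogeneous, and
$$Ann_\DD(1/f)\big/\It\simeq\DD/\DD(x,y).$$

\begin{thebibliography}{99}

\bibitem{Bj} J.-E. Bj\"ork, {\it Analytic $\DD$-modules and
applications}, Kluwer, 1993.

\bibitem{Ca} F.J. Calder\'on-Moreno, Logarithmic differential operators
and logarithmic de Rham complexes relative to a free divisor, {\it Ann.
Sci. \'Ecole Norm. Sup.} 32 (1999), 701--714.

\bibitem{4T} F.J. Calder\'on-Moreno, D. Mond, L. Narv\'aez-Macarro and
F.J. Castro-Jim\'enez, Logarithmic cohomology of the complement of a
plane curve, {\it Comment. Math. Helv.} 77 (2002), 24--38.

\bibitem{CN} F.J. Calder\'on-Moreno and L. Narv\'aez-Macarro, Dualit\'e
et comparaison sur les complexes de de Rham logarithmiques par rapport
aux diviseurs libres, {\it Ann. Inst. Fourier} 55 (2005), 47--75.

\bibitem{CGHU} F.J. Castro-Jim\'enez, J. Gago-Vargas, M.I.
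Hartillo-Hermoso and J.M. Ucha, A vanishing theorem for a class of
logarithmic $\DD$-modules, arXiv:0707.1000.

\bibitem{CU} F.J. Castro-Jim\'enez and J.M. Ucha, On some $\DD$-modules
in dimension 2, arXiv:math/0010266.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, {\it Introduction
to singularities and deformations}, Springer, 2007.

\bibitem{Ka} M. Kashiwara, On the maximally overdetermined system of
linear differential equations I, {\it Publ. RIMS} 10 (1975), 563--579.

\bibitem{Mo} D. Mond, Differential forms on free and almost free
divisors, {\it Proc. London Math. Soc.} 81 (2000), 587--617.

\bibitem{Na} L. Narv\'aez-Macarro, Linearity conditions on the Jacobian
ideal and logarithmic--meromorphic comparison for free divisors,
arXiv:0804.2219.

\bibitem{Sa71} K. Saito, Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen, {\it Invent. Math.} 14 (1971), 123--142.

\bibitem{Sa80} K. Saito, Theory of logarithmic differential forms and
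logarithmic vector fields, {\it J. Fac. Sci. Univ. Tokyo} 27 (1980),
265--291.

\bibitem{Sch} M. Schulze, Logarithmic comparison theorem versus
Gauss--Manin system for isolated singularities, arXiv:0706.2512.

\bibitem{To} T. Torrelli, Polyn\^omes de Bernstein associ\'es \`a une
fonction sur une intersection compl\`ete \`a singularit\'e isol\'ee,
{\it Ann. Inst. Fourier} 52 (2002), 221--244.

\bibitem{dV} A. del Valle Rodr\'{\i}guez, On Euler-homogeneity for free
divisors, arXiv:2305.11277.

\end{thebibliography}

\end{document}
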